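\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\mcS}{\mathcal S}
\newcommand{\mQ}{\mathbf Q}
\newcommand{\mU}{\mathbf U}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ti}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Irreducibility over a two-dimensional local field]{An elementary proof of the irreducibility theorem for the group $\PGL(2)$ over a two-dimensional local field}
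\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the field of Laurent series over a non-Archimedean local field. Braverman and Kazhdan proved that a special representation of a maximal bounded subgroup of $\PGL(2,K)$ induces a representation which is irreducible, even after restriction to the Borel subgroup. We give a short proof of this theorem. It works directly with functions and rests on Schur's lemma, one averaging argument, and the compactness of Grassmannians. The proof is valid in every residue characteristic and applies without change to $\GL(2)$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The setup}
Fix a non-Archimedean local field $F$, of any residue characteristic, and write $O=F[[t]]\subset K=F((t))$. Let $P$ be the group of upper triangular matrices in $G=\PGL(2)$. Throughout, $H$ stands for one of two subgroups of $G(K)$: either $G(O)$, or the normalizer $G'(O)$ of the standard Iwahori subgroup. Both contain $P(O)$. By a representation of $H$ we mean a smooth complex representation of the quotient of $H$ by a congruence subgroup.

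\begin{definition}[\cite{BK}]
We call a representation $(\pi,V)$ of $H$ \emph{special} if $\dim V>1$ and $P(O)$ acts irreducibly on $V$.
\end{definition}

Gaitsgory and Kazhdan \cite{GK1} defined smooth representations of $G(K)$ on pro-vector spaces, together with an induction functor. The induced representation $\Pi(\pi)$ is the formal limit of a tower $E_1\leftarrow E_2\leftarrow\cdots$. Here $E_n$ consists of the locally constant sections, over the ball of radius $n$ in $G(K)/H$, of the bundle with fiber $V$; see Definition~\ref{def:Pi}. Our goal is a short proof of the following result.

\begin{theorem}[{\cite[Theorem~1.8]{BK}}]\label{main}
Let $\pi$ be a special representation of $H$. Then $\Pi(\pi)$ is irreducible as a representation of $P(K)$, and hence as a representation of $G(K)$.
\end{theorem}

\subsection{Earlier results}
The first theorem of this kind is in \cite{GK2}. It says that an irreducible cuspidal representation of $\SL(2,F)$ induces an irreducible representation of $\SL(2,K)$.

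Braverman and Kazhdan proved Theorem~\ref{main}, in odd residue characteristic, as follows. They determine $\pi|_{P(O)}$ by Mackey theory \cite[\S4]{BK}. They construct a standard irreducible representation $\Upsilon$ of $P(K)$, relate it to induction by a Fourier transform, and establish an irreducibility criterion for filtered pro-objects with associated graded $\Upsilon$ \cite[\S\S7--8]{BK}. To apply the criterion, they identify the unipotent invariants of a pro-representation with its $\SL(2,K)$-invariants \cite[\S10]{BK}. They then compare a filtration by supports with a filtration by coinvariants, using that coinvariants are exact and commute with limits \cite[\S11]{BK}. We know of no other proof. Special representations are studied further in \cite{FK}.

\subsection{What is proved here?}
We deduce Theorem~\ref{main} from a statement about ordinary vector spaces. Let $W=\varprojlim E_n$ be the actual inverse limit; it is a space of functions $G(K)\to V$.

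\begin{theorem}\label{generation}
Let $\pi$ be special and let $n\geq1$. There is a bounded subset $\Omega\subset P(K)$ with the following property. If $f\in W$ has nonzero image in $E_n$, then the images of the translates $pf$, $p\in\Omega$, span $E_n$.
\end{theorem}

A nonzero pro-vector space can have zero inverse limit, so one cannot test a subobject of $\Pi(\pi)$ by choosing a vector in it. We apply Theorem~\ref{generation} to the quotient by the subobject instead. Since $\Omega$ is bounded and independent of $f$, this requires only the definition of a smooth action.

Theorem~\ref{generation} has two ingredients. First, $V$ stays irreducible when it is induced from $P(O)$ to $O^*\ltimes t^{-n}O$ (Proposition~\ref{In}). Second, a sequence which goes to infinity in a horocycle of the Bruhat--Tits tree accumulates on a lower horocycle (Lemma~\ref{escape}). With these we can match any given section, one horocycle at a time. None of the steps of \cite{BK} listed above is needed, and we never have to identify $\pi|_{P(O)}$.

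\subsection{Remarks}
Several of the ideas come from earlier work. The stratification by horocycles, or semi-infinite orbits, and the role of the last root subgroup acting nontrivially on $V$ are taken from \cite[\S11]{BK}. In the setting of that paper, Proposition~\ref{In} also follows from the Fourier calculation of \cite[\S7]{BK}. Our proof of it imitates the usual proof that the Schr\"odinger representation is irreducible. Averaging over large compact subgroups in order to shrink supports already appears in \cite{GK2}. Lemma~\ref{escape} is a weak form of the closure relations for semi-infinite orbits \cite[\S3]{MV}. The passage from $f$ to $uf-f$ is a classical device in the theory of the Kirillov model \cite[\S2]{JL}.

We do not reprove the classification of special representations, the description of the associated graded of $\Pi(\pi)$, or the converse theorems of \cite{BK}.

\subsection{Organization of the paper}
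Section~\ref{sec:def} fixes notation. The two ingredients are established in Sections~\ref{sec:B} and~\ref{sec:Gr}, and both theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:GL} treats $\GL(2)$.

\section{Definitions and notation}\label{sec:def}

\subsection{\texorpdfstring{Subsets of $P(K)$}{Subsets of P(K)}}
Let $O_F$, $\varpi$ and $\val$ be the ring of integers, a uniformizer and the normalized valuation of $F$. We write $\mcS(Y,U)$ for the space of locally constant compactly supported functions from $Y$ to a vector space $U$.

\begin{definition}
Let $n,r\geq0$.
\begin{enumerate}
\item $\wh a=\left(\begin{smallmatrix}a&0\\0&1\end{smallmatrix}\right)$ and $\ti b=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, where $a\in K^*$ and $b\in K$.
\item $N_r=\{\ti b: b\in t^rO\}$.
\item $B_n=\{\ti b\,\wh a: a\in O^*,\ b\in t^{-n}O\}$. Thus $B_0=P(O)$.
\item $Z_n=Ft^{-1}\oplus\dots\oplus Ft^{-n}\subset K$.
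\item $\Omega_n=\bigcup_{|j|\leq n}\wh t^{\,j}B_n$. A subset of $P(K)$ is \emph{bounded} if it lies in some $\Omega_n$.
\end{enumerate}
\end{definition}

The elements $\ti z$, $z\in Z_n$, are representatives for $B_n/B_0$. The relation $\wh a\,\ti b\,\wh a^{-1}=\ti{ab}$ shows that $N_r$ is normal in $B_n$ and that
\begin{equation}\label{Omega}
 \Omega_n\wh t^{\,\pm1}\subset\Omega_{n+1},\qquad
 \Omega_n\Omega_n^{-1}\subset\Omega_{2n}.
\end{equation}

\subsection{Induction}
Induction is always unnormalized. A vector in a representation induced from $\sigma$ is a function satisfying $f(gh)=\sigma(h)^{-1}f(g)$, and the action is $(uf)(g)=f(u^{-1}g)$. Hence
\begin{equation}\label{fiber}
 (uf)(g)=\sigma(g^{-1}ug)f(g)
\end{equation}
whenever $g^{-1}ug$ lies in the inducing subgroup.

\subsection{Representations on pro-vector spaces}\label{pro}
A pro-vector space $\mQ$ is a formal cofiltered limit of vector spaces $Q_i$. Every morphism from $\mQ$ to an ordinary vector space factors through some $Q_i$. A morphism to $\mQ$ is zero if and only if its composites with all the projections $\mQ\to Q_i$ are zero.

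We use two facts about smooth representations of $P(K)$ on such objects; see \cite[\S\S1--2]{GK1}.
\begin{enumerate}
\item[(R1)] They form an abelian category, in which kernels and cokernels are those of the underlying pro-vector spaces.
\item[(R2)] Let $\mQ$ be a smooth representation, $i$ an index, and $\Omega\subset P(K)$ a bounded subset. Then there is an index $i'$ such that, for all $p\in\Omega$, the composite $\mQ\xrightarrow{p}\mQ\to Q_i$ factors through $\mQ\to Q_{i'}$.
\end{enumerate}
Property (R2) is part of the definition of an action. One may allow all index sets, as in \cite{GK1}, or only countable ones, as is the default in \cite{BK}. Our proof is the same in both cases.

\section{\texorpdfstring{Representations of the groups $B_n$}{Representations of the groups Bn}}\label{sec:B}

From now on $(\pi,V)$ is a special representation of $H$. Consider the compactly induced representations
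\[
 I_n=\ind_{B_0}^{B_n}V\qquad(n\geq0).
\]
Evaluation at the elements $\ti z$ identifies $I_n$ with $\mcS(Z_n,V)$.

These are representations of the classical kind. Indeed, for large $r$ the normal subgroup $(1+t^{r+n}O)\ltimes t^rO$ of $B_n$ acts trivially on $V$. Modulo this subgroup, $B_0\subset\dots\subset B_n$ are second countable, locally compact and totally disconnected. In particular, Schur's lemma \cite[\S2.6]{BH} applies: every endomorphism of an irreducible smooth representation is a scalar.

\begin{claim}\label{m}
There is an integer $m\geq0$ such that $N_{m+1}$ acts trivially on $V$ and $V^{N_m}=0$.
\end{claim}
\begin{proof}
The group $B_0/N_0$ is commutative and $\dim V>1$, so $N_0$ acts nontrivially by Schur's lemma. Let $m$ be the largest integer for which $N_m$ acts nontrivially. Then $V^{N_m}$ is a proper $B_0$-stable subspace of $V$, hence zero.
\end{proof}

We keep this $m$ for the rest of the paper. By \eqref{fiber}, the group $N_{m+1}$ acts trivially on every $I_n$, and $N_m$ does not.

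\begin{proposition}\label{In}
The representation $I_n$ of $B_n$ is irreducible for every $n\geq0$.
\end{proposition}
\begin{proof}
For $n=0$ this is the hypothesis on $\pi$. Let $n\geq1$, and assume that $(\sigma,U)=I_{n-1}$ is irreducible.

\smallskip
\textit{Step 1: a spanning set of $U$.}
For $x\in F$ put $\tau(x)=\sigma(\ti{xt^m})$. Let $\epsilon_i$ be the projector on $U$ obtained by averaging $\tau$ over $\varpi^iO_F$, so that $\epsilon_i\epsilon_l=\epsilon_{\min(i,l)}$. Let $w\in U$. By smoothness, $\epsilon_iw=w$ for $i\gg0$. The vectors $\tau(x)w'-w'$ span a nonzero subrepresentation of $U$, because $N_m$ is normal and acts nontrivially. They therefore span $U$, and so $\epsilon_iw=0$ for $i\ll0$. Thus $w$ is the finite sum of the vectors $(\epsilon_i-\epsilon_{i-1})w$. It follows that $U$ is spanned by vectors $v$ which satisfy, for some $i$,
\begin{equation}\label{pure}
 \epsilon_lv=v\quad(l\geq i),\qquad \epsilon_lv=0\quad(l<i).
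\end{equation}

\smallskip
\textit{Step 2: two families of operators.}
By induction in stages, $I_n=\ind_{B_{n-1}}^{B_n}U$. Identify this space with $\mcS(F,U)$ by evaluating at the elements $g_x=\ti{xt^{-n}}$, $x\in F$. These elements act on $\mcS(F,U)$ by translations.

Let $c\in F$ and $a=1+ct^{m+n}$. For every $b\in K$ we have
\[
 \ti b^{-1}\,\wh a\,\ti b=\ti{(a-1)b}\;\wh a .
\]
Taking $b\in t^{1-n}O$, we see that $\wh a$ is central in $B_{n-1}/N_{m+1}$, so $\sigma(\wh a)$ is a nonzero scalar. Taking $b=xt^{-n}$ and using \eqref{fiber}, we see that $\wh a$ acts on $\mcS(F,U)$ by this scalar times the operator
\[
 (D_c\phi)(x)=\tau(cx)\phi(x).
\]

\smallskip
\textit{Step 3: averaging.}
Let $M\subset\mcS(F,U)$ be a nonzero subrepresentation. It is stable under translations and under all the $D_c$. The map $M\to U$, $\phi\mapsto\phi(0)$, is nonzero and $B_{n-1}$-equivariant, hence surjective. Given $v$ as in \eqref{pure}, choose $\phi\in M$ with $\phi(0)=v$, and choose $s$ such that $\phi=v$ on $\varpi^sO_F$.

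Let $\phi_r$ be the average of $D_c\phi$ over $c\in\varpi^{i-r}O_F$. The function $\phi$ has compact support and finitely many values, so this average is a finite sum and $\phi_r\in M$. Explicitly,
\[
 \phi_r(0)=v,\qquad \phi_r(x)=\epsilon_{i-r+\val(x)}\,\phi(x)\quad(x\neq0).
\]
Take $r\geq s$ so large that $\epsilon_{i-r+s}$ kills all the values of $\phi$. Then $\phi_r$ vanishes outside $\varpi^sO_F$, and \eqref{pure} gives
\[
 \phi_r=\mathbf 1_{\varpi^rO_F}\cdot v .
\]
The translates of these functions, for all large $r$ and all $v$ as in \eqref{pure}, span $\mcS(F,U)$. Hence $M=I_n$.
\end{proof}

\section{\texorpdfstring{The space $G(K)/H$}{The space G(K)/H}}\label{sec:Gr}

\subsection{Heights}
Recall the Bruhat--Tits tree \cite[Chapter~II, \S1]{S}. Its vertices are the homothety classes of $O$-lattices in $K^2=Ke_1\oplus Ke_2$. Let $o$ be the class of $O^2$. The neighbours of $o$ are $\wh t^{\,-1}o$ and the vertices $\ti y\,\wh t\,o$, $y\in F$. The stabilizer of $o$ is $G(O)$, and the stabilizer of the unoriented edge $\{o,\wh t^{\,-1}o\}$ is $G'(O)$.

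Thus $X=G(K)/H$ is either the set of vertices or the set of edges. We denote its base point by $x_0$. For $n\geq1$, let $X_n\subset X$ consist of the vertices, or edges, contained in the ball of radius $n$ around $o$.

\begin{claim}\label{ball}
One has $X_n\subset\Omega_nx_0$, and the stabilizer of $x_0$ in $P(K)$ is $P(O)$.
\end{claim}
\begin{proof}
The list of neighbours of $o$, together with \eqref{Omega}, shows by induction that the vertices at distance at most $n$ from $o$ lie in $\Omega_no$. Since $P(K)\cap G(O)=P(O)$, this settles the case of vertices.

An edge in $X_n$ has an endpoint $po$ with $p\in\Omega_{n-1}$. It is therefore $px_0$ or $p\,\ti y\,\wh t\,x_0$, and lies in $\Omega_nx_0$. The group $P(O)$ fixes both endpoints of $x_0$. No $p\in P(K)$ exchanges them, since $p\in\wh t^{\,-1}P(O)$ implies $p^2\notin P(O)$.
\end{proof}

It follows that every point of $X$ has the form $\wh t^{\,j}\,\ti b\,x_0$ with $b\in K$ and a unique integer $j$. We call $j$ its \emph{height}. The groups $B_n$ preserve heights, and $\wh t$ increases them by $1$. The claim also shows that
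\begin{equation}\label{coordinates}
 X_n\subset\{\wh t^{\,j}\,\ti z\,x_0:\ |j|\leq n,\ z\in Z_n\}.
\end{equation}

\subsection{The topology}
The set of vertices is the set of $F$-points of the affine Grassmannian, and it carries the topology coming from $F$. Concretely, the lattices between $t^dO^2$ and $t^{-d}O^2$ are the $t$-stable subspaces of the $F$-vector space $t^{-d}O^2/t^dO^2$, and they are topologized as points of its Grassmannians.

An edge of height $j$ has endpoints of heights $j$ and $j-1$. We regard it as an ordered pair, with the endpoint of even height first. This identifies the set of edges with the $F$-points of a component of the affine flag variety, and the endpoints depend continuously on the edge.

In both cases $X_n$ is the set of $F$-points of a projective variety, so it is compact and totally disconnected. The space $X$ is the inductive limit of the $X_n$, and each element of $G(K)$ acts on it by a homeomorphism.

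\begin{lemma}\label{escape}
Let $C\subset X$ be a compact set containing no point of negative height. Then, for every $n$, the set $\{z\in Z_n:\ti z\,x_0\in C\}$ is bounded in $Z_n\simeq F^n$.
\end{lemma}
\begin{proof}
In the case of edges, the even endpoints of the edges in $C$ form a compact set of vertices of nonnegative height, and the even endpoint of $\ti z\,x_0$ is $\ti z\,o$. So it suffices to treat vertices.

Suppose that the set is unbounded. Then it contains a sequence $z_\nu$ such that $c_\nu z_\nu\to w\in Z_n\setminus\{0\}$ for some scalars $c_\nu\to0$ in $F$. The lattices
\[
 L_\nu=\ti{z_\nu}\,O^2=Oe_1\oplus O(z_\nu e_1+e_2)
\]
give $2n$-dimensional subspaces of $t^{-n}O^2/t^nO^2$. The Grassmannian is compact, so we may assume that they converge to a lattice $L$. The class of $L$ lies in $C$. Since $L_\nu$ contains $c_\nu z_\nu e_1+c_\nu e_2$, the limit $L$ contains $we_1$.

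Choose a basis of $L$ of the form $t^ie_1$, $be_1+t^le_2$. The class of $L$ then has height $i-l$. From $\dim_F L/t^nO^2=2n$ we get $l=-i$, and from $w\notin O$ we get $i<0$. So this height is negative, a contradiction.
\end{proof}

\section{\texorpdfstring{The induced representations of $G(K)$}{The induced representations of G(K)}}\label{sec:proof}

\subsection{\texorpdfstring{The representation $\Pi(\pi)$}{The representation Pi(pi)}}
We recall the construction of \cite[\S3]{GK1} in the form used in \cite[\S11]{BK}. Let $H_1$ be a normal congruence subgroup of $H$ acting trivially on $V$. The preimage of $X_n$ in $G(K)/H_1$ is the space of $F$-points of a variety, and is a locally trivial principal $H/H_1$-bundle over $X_n$.

\begin{definition}\label{def:Pi}
\begin{enumerate}
\item $E_n$ is the space of locally constant $V$-valued functions on this preimage such that $f(gh)=\pi(h)^{-1}f(g)$ for $h\in H$.
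\item $\Pi(\pi)$ is the formal limit of the $E_n$ under restriction, with $G(K)$ acting by left translation. Its projection to $E_n$ is denoted by $\res_n$.
\item $W=\varprojlim E_n$, regarded as a space of functions $G(K)\to V$.
\item For $f\in W$, put $\supp f=\{gx_0:f(g)\neq0\}$. We say that $f$ \emph{vanishes} at the other points of $X$.
\end{enumerate}
\end{definition}

A section over the closed subset $X_n\subset X_{n+1}$ extends locally, and the local extensions can be glued along a finite partition of $X_{n+1}$ into compact open sets. Hence the maps $E_{n+1}\to E_n$ and $W\to E_n$ are surjective.

For $f\in W$, local constancy shows that $X_n\cap\supp f$ is compact. For fixed $g\in G(K)$, the map $Z_n\to G(K)/H_1$, $z\mapsto g\ti zH_1$, is algebraic, and its image lies over a single $X_k$. So $z\mapsto f(g\ti z)$ is locally constant on $Z_n$.

\subsection{Proof of Theorem~\ref{generation}}
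We show that one can take $\Omega=\Omega_{2n}$. Let $f\in W$ with $\res_nf\neq0$. By Claim~\ref{ball}, there is $p\in\Omega_n$ with $(p^{-1}f)(1)=f(p)\neq0$. In view of \eqref{Omega}, it is enough to prove the following: \emph{if $f(1)\neq0$, then the span of $\Omega_nf$ maps onto $E_n$.}

\smallskip
\textit{Step 1: height zero.}
Since $V^{N_m}=0$, there is $u\in N_m$ with $\pi(u)f(1)\neq f(1)$. Put $f'=uf-f$, so that $f'(1)\neq0$. If $p=\wh t^{\,j}\,\ti b$ with $j<0$, then $p^{-1}up\in N_{m+1}$, and \eqref{fiber} gives $f'(p)=0$. Let $M$ be the span of $B_nf'$. It is contained in the span of $B_nf$. As $B_n$ preserves heights,
\begin{enumerate}
\item[(a)] every $\xi\in M$ vanishes at all points of negative height.
\end{enumerate}
Choose $k$ with $B_nx_0\subset X_k$. For $\xi\in M$, Lemma~\ref{escape} applied to $C=X_k\cap\supp\xi$ shows that $z\mapsto\xi(\ti z)$ has compact support in $Z_n$. Restriction of functions to $B_n$ is therefore a $B_n$-equivariant map $M\to I_n$. It is nonzero, so it is surjective by Proposition~\ref{In}. In other words,
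\begin{enumerate}
\item[(b)] every function in $\mcS(Z_n,V)$ has the form $z\mapsto\xi(\ti z)$ with $\xi\in M$.
\end{enumerate}

\smallskip
\textit{Step 2: one height at a time.}
Let $|j|\leq n$, and suppose that $\varphi\in W$ vanishes at the points of $X_n$ of height less than $j$. By Lemma~\ref{escape}, applied to $C=\wh t^{\,-j}(X_n\cap\supp\varphi)$, there is a compact open set $Y\subset Z_n$ containing every $z\in Z_n$ for which $\wh t^{\,j}\,\ti z\,x_0\in X_n\cap\supp\varphi$. By (b), there is $\xi\in M$ with
\[
 \xi(\ti z)=\mathbf 1_Y(z)\,\varphi(\wh t^{\,j}\,\ti z)\qquad(z\in Z_n).
\]
The function $\varphi-\wh t^{\,j}\xi$ vanishes at the points of $X_n$ of height $j$ by \eqref{coordinates}, and at those of smaller height by (a).

Now start with an arbitrary $\varphi\in W$ and apply this for $j=-n,\dots,n$ in turn. All points of $X_n$ have heights in this range. We obtain $\xi_{-n},\dots,\xi_n\in M$ such that
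\[
 \res_n\varphi=\res_n\sum_{j=-n}^{n}\wh t^{\,j}\xi_j .
\]
The sum lies in the span of $\Omega_nf$, and $\res_n\varphi$ is an arbitrary element of $E_n$. \qed

\subsection{Proof of Theorem~\ref{main}}
The object $\Pi=\Pi(\pi)$ is nonzero, since evaluation at $1$ maps it onto $V$. Let $\mU\subsetneq\Pi$ be a $P(K)$-subrepresentation. We must show that $\mU=0$.

By (R1) we can form the quotient $\mQ=\Pi/\mU$. Write it as a formal limit of spaces $Q_i$, and let $q_i:\Pi\to Q_i$ be the components of the quotient map. They all vanish on $\mU$. Fix $i$ with $q_i\neq0$. For every sufficiently large $n$ we have $q_i=\lambda\circ\res_n$, with a nonzero linear map $\lambda:E_n\to Q_i$. For such an $n$, take $\Omega$ as in Theorem~\ref{generation}, and then $i'$ as in (R2).

Suppose that $f\in W$ and $q_{i'}(f)=0$. By (R2) and the equivariance of the quotient map, $q_i(pf)=0$ for all $p\in\Omega$. The vectors $\res_n(pf)$ thus lie in $\ker\lambda\neq E_n$, and Theorem~\ref{generation} gives $\res_nf=0$.

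Represent $q_{i'}$ by a linear map $\mu:E_k\to Q_{i'}$ with $k\geq n$. Since $W\to E_k$ is surjective, we have just shown that $\ker\mu\subset\ker(E_k\to E_n)$. Hence $E_k\to E_n$ factors through $\mu$. So the morphism $\res_n:\Pi\to E_n$ factors through $q_{i'}$, and therefore vanishes on $\mU$. This holds for all large $n$, so the inclusion $\mU\to\Pi$ is zero and $\mU=0$. \qed

\subsection{\texorpdfstring{Comparison with $\Upsilon$}{Comparison with Upsilon}}
It is also shown in \cite{BK} that $\Pi(\pi)|_{P(K)}$ is not isomorphic to $\Upsilon$. This is not needed above, but it too can be seen on functions. By its definition, $\Upsilon$ is a product of nonzero towers with surjective transition maps, and $N_0$ acts trivially on some of the factors. Its inverse limit therefore contains nonzero $N_0$-fixed vectors, and it suffices to check the following.

\begin{claim}
One has $W^{N_0}=0$.
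\end{claim}
\begin{proof}
Suppose that $f\neq0$ is fixed by $N_0$. If $p=\wh t^{\,j}\,\ti b$ with $j\geq-m$, then $p^{-1}N_0p\supset N_m$, so $f(p)\in V^{N_m}=0$ by \eqref{fiber}. Hence $\supp f$ contains a point $px_0$ of maximal height, where $p\in P(K)$. For $c\in F$ put $\gamma_c=\left(\begin{smallmatrix}1&0\\c/t&1\end{smallmatrix}\right)$. By local constancy, $f(p\gamma_c)\neq0$ for some $c\neq0$. The lattice $\gamma_cO^2$ has the basis $te_1$, $c^{-1}e_1+t^{-1}e_2$, so $\gamma_cx_0$ has height at least $2$. Thus $p\gamma_cx_0$ is higher than $px_0$, a contradiction.
\end{proof}

\section{\texorpdfstring{Extension to $\GL(2)$}{Extension to GL(2)}}\label{sec:GL}

Let $J$ be the preimage of $H$ in $\GL(2,K)$. The matrices $\ti b\,\wh a$ identify $P(K)$ with the mirabolic subgroup of $\GL(2,K)$. Let $\pi$ be a smooth representation of $J$ which is trivial on a congruence subgroup and has a central character. Since $\GL(2,K)/J=X$, Definition~\ref{def:Pi} makes sense with $\GL(2,K)$ and $J$ in place of $G(K)$ and $H$. The resulting $\Pi(\pi)$ is the induced representation of \cite[\S12]{BK}, where the next statement is proved in odd residue characteristic.

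\begin{theorem}
If $\dim\pi>1$ and $\pi|_{P(O)}$ is irreducible, then $\Pi(\pi)$ is irreducible as a representation of the mirabolic subgroup, and hence of $\GL(2,K)$.
\end{theorem}
\begin{proof}
The proofs of Theorems~\ref{generation} and~\ref{main} use only the action of $P(K)$ on locally constant sections over $X$ and the representation $\pi|_{P(O)}$. The center plays no part in them, so they apply as written.
\end{proof}

\end{document}
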